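\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tR}{\widetilde R}
\newcommand{\tXi}{\widetilde\Xi}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\rc}{\mathrm{rc}}

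\begin{document}
\title{\bf Self-Calibration with Arbitrary Deterministic\\ Sensing Matrices via Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensor array must be calibrated before its measurements can be trusted, and often those same measurements are all we have to calibrate it with. We study the model $y_l=DAx_l+\epsilon_l$, $1\le l\le p$, where the $m$ gains on the diagonal of $D$ and the signals $x_l$ are unknown. Stability guarantees for this model have so far required a random or specially structured matrix $A$. For Gaussian signals and noise, we determine the cost of calibrating the phases for \emph{every} deterministic matrix $A$.

Let $r_{ij}$ be the effective resistance in the network with conductances $|(AA^*)_{ij}|^2$, and let $r=\max r_{ij}$. For unit-modulus gains, $\|A\|\le1$ and noise level $\sigma\ge1$, a polynomial-time algorithm needs $p\gtrsim\sigma^4r\log(mp)$ snapshots to estimate every phase difference with mean squared error $O(\sigma^4r_{ij}/p)$. No estimator has a smaller error, up to a constant, and $p\gtrsim\sigma^4r$ is necessary. For real $A$ we prove more. At every noise level, one semidefinite program returns the exact maximum likelihood estimator, which attains the Cram\'er--Rao bound including the constant. A variant handles gains of unknown magnitude.
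\end{abstract}

\section{Introduction}

Every physical sensor multiplies the quantity it measures by a gain, and this gain is rarely known. \emph{Self-calibration} is the task of learning the gains from measurements of signals that are themselves unknown. A basic model, used in array processing, sensor networks and radar autofocus, is
\begin{equation}\label{eq:model}
y_l=DAx_l+\epsilon_l,\qquad 1\le l\le p.
\end{equation}
Here $A\in\CC^{m\times n}$ is known, while $D=\diag(d)$ and the snapshots $x_l$ are not.

In practice $A$ is dictated by the physics of the device, and a single snapshot may be dominated by noise. We therefore ask three questions about a \emph{given} matrix $A$ and a \emph{given} noise level. How many snapshots are needed? How accurately can the gains be found? Does an efficient algorithm reach these limits?

\subsection{State of the art}

Balzano and Nowak~\cite{BN07} and Bilen et al.~\cite{BPGD14} exploit the fact that, without noise, \eqref{eq:model} is linear in $(D^{-1},x_l)$. Ling and Strohmer~\cite{LS18}, whose paper is our starting point, prove stability of the resulting least squares and spectral methods. Li, Lee and Bresler~\cite{LLB19} analyze power iteration and add sparsity. For \eqref{eq:model}, both of these analyses take $A$ to be Gaussian, and both treat the noise as a worst-case perturbation.

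Two problems are left open in~\cite{LS18}. One is to obtain competitive results for deterministic sensing matrices (footnote in Section~3 there). The other is to solve the structured total least squares problem efficiently and with error bounds (Remark~2.1 there).

In array processing, calibration from sample covariances goes back to Paulraj and Kailath~\cite{PK85}. Wijnholds and van der Veen~\cite{WV09} compute Cram\'er--Rao bounds. For uniform linear arrays, Weiss and Yeredor~\cite{WY20} attain the bound as $p\to\infty$ with $m$ fixed, and Eldar, Liao and Tang~\cite{ELT20} give finite-sample estimates. Vanwynsberghe, Bouley and Antoni~\cite{VBA22} fit the gains to a known model covariance. Liu, Wiesel and Munson~\cite{LWM13} propose a semidefinite relaxation for radar autofocus.

The relaxation that we use comes from angular synchronization~\cite{Sin11}. Its tightness on the complete graph was proved by Bandeira, Boumal and Singer~\cite{BBS17} and, in a nearly optimal range, by Zhong and Boumal~\cite{ZB18}. We use their dual certificate. On general graphs, the tightness conditions of~\cite{FKM21,MB24} involve the spectral gap, while the Cram\'er--Rao bound is known to involve effective resistances~\cite{HCMC10,BSAB14}.

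In the statistical models of synchronization, each pair of nodes has its own independent measurement. In \eqref{eq:model}, all $m^2$ correlations come from the same $p$ snapshots, and $p$ may be polylogarithmic in $m$. The errors are then strongly dependent. For complex $A$, their joint law need not even be invariant under reversing the signs of the phases.

\subsection{Our contributions}

We answer the three questions for Gaussian signals and noise.
\begin{enumerate}[(a)]
\item[(a)] For \emph{every} complex matrix $A$ and unit-modulus gains, a polynomial-time algorithm estimates each phase difference at the optimal rate when the signal-to-noise ratio is bounded. The number of snapshots is optimal up to one logarithm (Theorems~\ref{thm:complex} and~\ref{thm:lower}).
\item[(b)] For every real matrix $A$, unit-modulus gains and every noise level, a semidefinite program returns the exact maximum likelihood estimator. This estimator attains the Cram\'er--Rao bound with constant $1+o(1)$ (Theorem~\ref{thm:ml}). When $A$ has orthonormal columns, it is the structured total least squares solution.
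\item[(c)] For every real matrix $A$, the rate in (a) also holds when the magnitudes of the gains are unknown (Theorem~\ref{thm:gain}).
\end{enumerate}
No incoherence or spectral gap is assumed. For example, a low-pass Fourier matrix with $n=m/2$ has spectral gap $1/m$, yet $O(\log^2m)$ snapshots suffice at any fixed noise level. To our knowledge these are the first such guarantees for \eqref{eq:model}. They settle both problems of~\cite{LS18} for phase calibration in the settings just described.

The results have limits. Unlike~\cite{LS18}, we assume random signals. We do not treat complex $A$ together with unknown magnitudes, and our error bounds tend to zero with the noise only in case (b). The algorithm in (a) has a preprocessing step whose running time is a polynomial of large degree.

\subsection{Notation and outline}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle B,B'\rangle=\Tr(B^*B')$. The entrywise product is $\circ$ and the pseudo-inverse is $\dagger$. Products and functions of vectors are entrywise, and $[v,B]=\diag(v)B-B\diag(v)$. For a finite family of matrices,
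\[
\|(F_k)\|_{\rc}=\max\Big\{\Big\|\sum_kF_kF_k^*\Big\|,\Big\|\sum_kF_k^*F_k\Big\|\Big\}^{1/2}.
\]
Section~\ref{s:setup} describes the model and the method. Section~\ref{s:main} states the results and Section~\ref{s:ex} works out examples. The proofs are in Section~\ref{s:proof}, with auxiliary lemmas in the Appendix.

\section{Problem setup}\label{s:setup}

\subsection{Self-calibration from multiple snapshots}

In \eqref{eq:model}, let $x_l\sim\CN(0,I_n)$ and $\epsilon_l\sim\CN(0,\sigma^2I_m)$ be independent, with $\sigma>0$ known and $m\ge2$. We normalize $\|A\|\le1$ and put $K=AA^*$. The noise is circularly symmetric, so
\begin{equation}\label{eq:R}
y_l=\diag(d/|d|)\,z_l,\qquad z_l\sim\CN(0,R),\qquad R=|D|K|D|+\sigma^2I.
\end{equation}

Connect sensors $i\ne j$ by a conductance $|K_{ij}|^2$, and let $L_A$ be the Laplacian of this network. Thus $2v^TL_Av=\|[v,K]\|_F^2$ for real $v$. We assume that the network is connected, since otherwise the phases are not identifiable. Its effective resistances are
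\[
r_{ij}=(e_i-e_j)^TL_A^\dagger(e_i-e_j),\qquad r=\max_{i,j}r_{ij}.
\]
Every weighted degree is at most $\|K\|^2\le1$, so $r_{ij}\ge1$ for $i\neq j$.

\subsection{Semidefinite programming approach}

For a Hermitian weight matrix $W$, let $H=\sum_l\diag(y_l)^*W\diag(y_l)$. We estimate the inverse phases by minimizing $s^*Hs$ subject to $|s_i|=1$, through the relaxation
\begin{equation}\label{eq:sdp}
\min_Q\ \Tr(HQ)\quad\text{subject to}\quad Q\succeq0,\quad Q_{ii}=1.
\end{equation}
We call \eqref{eq:sdp} \emph{tight} if its only solution is a rank-one matrix $\hat s\hat s^*$. The error in the phase difference of sensors $i\ne j$ is then
\[
e_{ij}=\arg\big(\hat s_id_i\,\overline{\hat s_jd_j}\big)\in(-\pi,\pi].
\]

If $|d_i|=1$, the choice $W=R^{-1}$ gives the maximum likelihood estimator. Suppose in addition that $A^*A=I$. Then $W=R^{-1}$ and $W=I-K$ define the same problem, which is equivalent to
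\begin{equation}\label{eq:tls}
\min_{|d_i|=1,\ x_1,\dots,x_p}\ \sum_l\|y_l-DAx_l\|^2.
\end{equation}
Problem \eqref{eq:tls} seeks the smallest correction of the observations that makes the linearized system consistent. It is therefore the structured total least squares problem of~\cite{LS18}, for unit-modulus gains.

\subsection{Weights for complex sensing matrices}\label{s:alg}

If $R$ and $W$ are real, complex conjugation shows that the phase errors are symmetric about zero. For complex $A$ this symmetry is lost, and small systematic errors could accumulate along long paths of the network.

We remove them by designing the weights. The matrix $-W$ will be the average covariance of the data \emph{after} calibration with $W$ itself. This fixed point is found by simulation, in the spirit of indirect inference~\cite{GMR93}.

\medskip\noindent\textbf{Algorithm 1.} The input is $R=K+\sigma^2I$ and $p$. Let $N=(mp)^b$, where $b$ is a large absolute integer, and set $V=R$. For $k=0,\dots,N-1$:
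\begin{enumerate}
\item Put $t=k/N$ and simulate $N^2$ independent copies of $\hS=t\hS^{(1)}+(1-t)\hS^{(0)}$. Here $\hS^{(1)}$ and $\hS^{(0)}$ are the sample covariances of $p$ and of $N^2$ independent $\CN(0,R)$ vectors.
\item For each copy, solve \eqref{eq:sdp} with $H=-V\circ\hS^T$, and abort if it is not tight. Write the solution as $ss^*$ with $s=e^{\mi\theta}$, where $\theta_i-\theta_1\in(-\pi,\pi]$ and $\sum_i\theta_i=0$.
\item Let $F$ be the average of $\diag(s)\hS\diag(s)^*$ and let $\eta$ be the average of $\theta$. Replace $V$ by $\diag(e^{-\mi\eta})F\diag(e^{\mi\eta})$.
\end{enumerate}
The output is $W=-V$.

\medskip
The algorithm solves $N^3$ semidefinite programs of size $m$. It does not use the observations, so it is run once per array. For simplicity we take all semidefinite programs to be solved exactly. The proofs tolerate errors of size $(mp)^{-C}$.

\section{Theoretical results}\label{s:main}

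Throughout, $\gamma\ge1$ is arbitrary, and $C_0,C$ are absolute constants unless stated otherwise.

\subsection{Arbitrary complex sensing matrices}

\begin{theorem}\label{thm:complex}
Let $A\in\CC^{m\times n}$, $|d_i|=1$ and $\sigma\ge1$. Suppose that
\begin{equation}\label{eq:p1}
p\ge C_0\,\gamma\,\sigma^4\,r\,\log(mp),
\end{equation}
and let $W$ be the output of Algorithm~1. There is an event $\mathcal E$ of probability at least $1-(mp)^{-\gamma}$ on which \eqref{eq:sdp} is tight. For all $i\ne j$,
\begin{equation}\label{eq:err1}
|e_{ij}|\le C\sigma^2\sqrt{\frac{\gamma\,r_{ij}\log(mp)}{p}}\ \text{ on }\mathcal E,\qquad\text{and}\qquad
\E\big[e_{ij}^2\,1_{\mathcal E}\big]\le C\,\frac{\sigma^4r_{ij}}{p}.
\end{equation}
\end{theorem}

\begin{remark}
Known magnitudes can be absorbed into $A$. If $\sigma<1$, one may add noise and apply the theorem with $\sigma=1$. Up to a global phase, the corrected data $\diag(\hat s)y_l$ agree entrywise with perfectly calibrated data to relative accuracy $\max|e_{ij}|$. Any estimator of the signals can then be applied to them.
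\end{remark}

\subsection{Real sensing matrices: exact maximum likelihood}

Let $K$ be real and $|d_i|=1$. Let $\kappa$ be the condition number of $R$, and put
\begin{equation}\label{eq:rho}
L=R^{-1}\circ R-I,\qquad \rho_{ij}=(e_i-e_j)^TL^\dagger(e_i-e_j),\qquad\rho=\max_{i,j}\rho_{ij}.
\end{equation}
The Fisher information of the phases is $2pL$. Hence $\rho_{ij}/(2p)$ is the Cram\'er--Rao bound for $e_{ij}$.

\begin{theorem}\label{thm:ml}
Let $K$ be real, $|d_i|=1$, $\sigma>0$ and $W=R^{-1}$. Suppose that
\[
\Delta^2:=\frac{\gamma\,\kappa\,\rho\,\log(mp)}{p}\le\frac1{C_0}.
\]
There is an event $\mathcal E$ of probability at least $1-(mp)^{-\gamma}$ on which \eqref{eq:sdp} is tight, so that it returns the maximum likelihood estimator. For all $i\ne j$,
\[
|e_{ij}|\le C\sqrt{\frac{\gamma\rho_{ij}\log(mp)}{p}}\ \text{ on }\mathcal E,\qquad\text{and}\qquad
\E\big[e_{ij}^2\,1_{\mathcal E}\big]\le(1+C\Delta)\frac{\rho_{ij}}{2p}.
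\]
\end{theorem}

\begin{remark}
If $A^*A=I$, then $\rho_{ij}=\sigma^2(1+\sigma^2)r_{ij}$ and $\kappa=1+\sigma^{-2}$. The nonconvex problem \eqref{eq:tls} is therefore solved exactly once $p\ge C_0\gamma(1+\sigma^2)^2r\log(mp)$. This condition stays bounded as $\sigma\to0$, while the error tends to zero at the optimal rate.
\end{remark}

\subsection{Real sensing matrices: unknown magnitudes}

\begin{theorem}\label{thm:gain}
Let $K$ be real, $\sigma\ge1$ and $W=-K$. Let the magnitudes be unknown, with $\mu^{-1}\le|d_i|\le\mu$. Then \eqref{eq:p1} implies the conclusions of Theorem~\ref{thm:complex}, with $C_0$ and $C$ depending only on $\mu$. Moreover, on $\mathcal E$,
\[
\bigg|\frac{p^{-1}\sum_l|y_{l,i}|^2-\sigma^2}{K_{ii}}-|d_i|^2\bigg|\le\frac{C\sigma^2}{K_{ii}}\sqrt{\frac{\gamma\log(mp)}p}\qquad\text{for all }i.
\]
\end{theorem}

When the $K_{ii}$ are bounded below, the magnitudes are thus recovered at least as accurately as the phases.

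\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
Let $A\in\CC^{m\times n}$, $\sigma>0$ and $i\ne j$. The error of any estimator of $\arg(d_i\bar d_j)$, measured as a distance on the circle, satisfies
\[
\sup_{|d_1|=\dots=|d_m|=1}\E\,e_{ij}^2\ \ge\ \Big(\frac{2p}{\sigma^4r_{ij}}+4\Big)^{-1}.
\]
If $K$ is real, the same bound holds with $\rho_{ij}$ in place of $\sigma^4r_{ij}$.
\end{theorem}

In particular, if $p\le\sigma^4r$, some phase difference has mean squared error at least $1/6$. So \eqref{eq:p1} is optimal up to the logarithm, for each individual matrix $A$. The constant in Theorem~\ref{thm:ml} is sharp as $\Delta\to0$.

\section{Examples}\label{s:ex}

Let $A$ consist of the columns of the unitary DFT matrix indexed by a set $\Omega\subset\mathbb Z_m$. Then $L_A$ is circulant. Evaluating $\frac12\|[v,K]\|_F^2$ on the characters shows that its eigenvalues are $|(\Omega+k)\setminus\Omega|/m$. Bounding $r$ termwise from above, and by the average of $r_{ij}$ from below, gives
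\[
2S\le r\le4S,\qquad S=\sum_{k\ne0}\frac1{|(\Omega+k)\setminus\Omega|}.
\]

\paragraph{Band-limited fields.}
Let $\Omega$ be an interval of length $n\le m/2$. Then $|(\Omega+k)\setminus\Omega|=\min\{|k|,n\}$ for $|k|\le m/2$, so $r\asymp m/n+\log n$. The matrix $K$ becomes real after a known modulation, which can be absorbed into $D$. Hence Theorems~\ref{thm:ml} and~\ref{thm:gain} apply. For $n=m/2$ and fixed $\sigma$, order $\log^2m$ snapshots suffice and order $\log m$ are necessary.

\paragraph{Quadratic residues.}
Let $m\equiv3\pmod4$ be prime and let $\Omega$ be the set of nonzero squares. Then $|(\Omega+k)\setminus\Omega|=(m+1)/4$ for $k\neq0$, so $r\le16$. By Theorem~\ref{thm:complex}, $p\gtrsim\sigma^4\log(mp)$ snapshots suffice for this explicit complex matrix.

\section{Proofs}\label{s:proof}

We first state a key proposition and deduce the theorems from it. Its proof is deferred to Section~\ref{s:key}. By \eqref{eq:R} and the equivariance of \eqref{eq:sdp}, we may assume that the true phases are zero, so that $y_l=z_l$. Multiplying $W$ by a positive number does not change the estimator.

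\subsection{A common framework}

Put $W_0=R^{1/2}WR^{1/2}$. For $v\in\CC^m$ define
\[
T_v=R^{-1/2}\diag(v)R^{1/2},\qquad T'_v=R^{1/2}\diag(v)R^{-1/2},
\]
\[
Y_v=T'_vW_0-W_0T_v=R^{1/2}[v,W]R^{1/2},\qquad Y'_v=T_v-T'_v=R^{-1/2}[v,R]R^{-1/2}.
\]
For real $v$ we have $T'_v=T_v^*$, and $Y_v,Y'_v$ are skew-Hermitian. Moreover,
\begin{equation}\label{eq:leib}
Y_{uv}=T'_uY_v+Y_uT_v,\qquad
\langle Y_v,Y'_v\rangle=\sum_{i,j}(v_i-v_j)^2W_{ij}R_{ji}\quad(v\text{ real}).
\end{equation}

Let $L$ be a real positive semidefinite matrix whose kernel is spanned by $\one$. We call $(R,W,L)$ \emph{$\beta$-admissible}, where $\beta\geq1$, if $\|W_0\|\le\beta$ and, for all real $v$,
\begin{equation}\label{eq:adm}
\|Y_v\|_F^2,\ \|Y'_v\|_F^2\le2\beta\,v^TLv,\qquad
\big|\langle Y_v,Y'_v\rangle+2v^TLv\big|\le\tfrac18v^TLv.
\end{equation}
From now on, constants $c,C$ depend only on $\beta$. Define $\rho_{ij}$ and $\rho$ from $L$ as in \eqref{eq:rho}, let $\kappa$ be the condition number of $R$, and put
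\[
\tau=\kappa\rho/p,\qquad\|v\|_L^2=p\,v^*Lv,\qquad\HH=\{v\in\RR^m:\one^Tv=0\}.
\]
Let $\chi_1,\dots,\chi_{m-1}$ be an orthonormal basis of $(\HH,\|\cdot\|_L)$. Write $T_k,Y_k$ for $T_{\chi_k},Y_{\chi_k}$.

We record three consequences. First, $\|Y_{u+\mi v}\|_F^2=\|Y_u\|_F^2+\|Y_v\|_F^2$ for real $u,v$. So \eqref{eq:adm} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:equiv}
c\|v\|_L^2\le p\|Y_v\|_F^2\le2\beta\|v\|_L^2\qquad(v\in\CC^m).
\end{equation}
Second, if real vectors $f_k$ satisfy $\sum_kf_k(i)^2\le a$ for all $i$, then $\|(T_{f_k})\|_\rc\le\sqrt{\kappa a}$ and $\|(Y_{f_k})\|_\rc\le2\beta\sqrt{\kappa a}$. Since $\sum_k\chi_k(i)^2=L^\dagger_{ii}/p\le\rho/p$, we obtain
\begin{equation}\label{eq:rc}
\|(T_k)\|_\rc\le\sqrt\tau,\quad\|(Y_k)\|_\rc\le2\beta\sqrt\tau,\quad
\|T_v\|\le\sqrt\kappa\|v\|_\infty\le\sqrt\tau\|v\|_L\ \ (v\in\HH).
\end{equation}
Third, \eqref{eq:adm} with $v=e_1$ gives $L_{11}\le3\beta\kappa$. Since $\rho\ge1/L_{11}$, we have $\tau\ge1/(3\beta p)$.

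\paragraph{Parameters.}
Let $N=(mp)^b$ and
\[
q=\gamma\log(mp)+6\log N,\qquad\delta=C_1\sqrt{\tau q}.
\]
The constant $C_1\ge1$ is fixed in Section~\ref{s:key}, and no constant $C$ in that section depends on it. Taking $C_0$ large makes $\delta$ as small as we wish. It also makes $q/p$ small and $mp$ larger than any given constant.

We write $O^*(x)$ for a quantity of norm at most $(mp)^ax$, where the exponent $a$ is absolute and does not depend on $b$ or $\gamma$. For instance $1/\delta=O^*(1)$. The integer $b$ is chosen large compared with these exponents.

\paragraph{The certificate.}
We encode the data by $X=R^{-1/2}(\sum_lz_lz_l^*)R^{-1/2}$. For Hermitian $X$ and real $v$, put
\[
H(X)=W\circ(R^{1/2}XR^{1/2})^T,\qquad M(X)=H(X)-\diag(H(X)^T\one),
\]
\[
\D_vX=\mi(T_vX-XT_v^*).
\]
Direct computation gives, for real $u,v$,
\begin{equation}\label{eq:M}
u^TM(X)v=\Tr(Y_uT_vX),\qquad\Tr(Y_u\D_vX)=2\mi\,\mathrm{Re}\,u^TM(X)v=\Tr(Y_v\D_uX).
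\end{equation}

For $\theta\in\HH$ and $s=e^{\mi\theta}$, the calibrated data are $\tX=T_sXT_s^*$. We call $\theta$ \emph{stationary} if $\Tr(Y_u\tX)=0$ for all $u$. Define
\[
\mathbf M(X)=[\chi_j^TM(X)\chi_k]_{j,k},\qquad\Lambda(X)=\big\|[\Tr(Y_j^*Y_kX)]_{j,k}\big\|^{1/2}.
\]
Note that $\Lambda(\Xi\Xi^*)=\sup\{\|Y_u\Xi\|_F:u\in\CC^m,\ \|u\|_L\le1\}$.

For $\lambda\in\{\frac12,1\}$, let $\G_\lambda=\G_\lambda(W)$ be the set of $X\succeq0$ that have a stationary $\theta$ with
\begin{equation}\label{eq:good}
\max\Big\{\frac{\sqrt\kappa\|\theta\|_\infty}{\delta},\ \ 2\|\mathbf M(\tX)-I\|,\ \ \frac{\Lambda(\tX)}{16\sqrt\beta}\Big\}<\lambda.
\end{equation}

\begin{lemma}\label{lem:cert}
(a) If $X\in\G_1$, then \eqref{eq:sdp} is tight with solution $ss^*$, and $\theta=\theta(X)$ is unique. Moreover $M(\tX)\succeq pL/2$, and for every unimodular $u$,
\begin{equation}\label{eq:growth}
(su)^*H(X)(su)-s^*H(X)s\ge\tfrac12\|u\|_L^2.
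\end{equation}
(b) There is an absolute constant $a$ with the following property. Let $X\in\G_{1/2}(W)$ and $\|X\|_F\le(mp)^2$. If $X'\succeq0$ and $\|X'-X\|_F+\|W'_0-W_0\|_F\le(mp)^{-a}$, then $X'\in\G_1(W')$. On this neighborhood $\theta$ is smooth in $(X',W_0')$, and its first two derivatives are $O^*(1)$.
\end{lemma}

\begin{proof}
(a) Stationarity means $M(\tX)\one=0$. Thus $H(\tX)\one$ is real and $M(\tX)$ is Hermitian, and \eqref{eq:good} gives $M(\tX)\succeq pL/2$. For feasible $Q$, put $\widetilde Q=\diag(s)^*Q\diag(s)$. Then
\[
\Tr(H(X)Q)-s^*H(X)s=\Tr(M(\tX)\widetilde Q).
\]
The right side is nonnegative and vanishes only for $\widetilde Q=\one\one^T$. This proves tightness and \eqref{eq:growth}. The conditions $\theta\in\HH$ and $\|\theta\|_\infty<1$ fix the global phase.

(b) Write $\theta=\sum_k\theta^k\chi_k$, so that $T_s=\exp(\mi\sum_k\theta^kT_k)$ with $\|T_k\|\le1$. Stationarity is the real system $\mi\Tr(Y_k\tX)=0$. Its derivatives of order at most three in $(\theta^k,X,W_0)$ are $O^*(1)$ on a unit neighborhood. By \eqref{eq:M}, its Jacobian in $\theta$ is $-2\,\mathrm{Re}\,\mathbf M(\tX)$, whose inverse has norm at most one. The quantitative implicit function theorem gives the solution and the derivative bounds. Finally, $\sqrt\kappa\|\theta\|_\infty/\delta$, $\mathbf M(\tX)$ and $\Lambda(\tX)^2$ have Lipschitz constants $O^*(1)$, so \eqref{eq:good} holds with $\lambda=1$.
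\end{proof}

\paragraph{Interpolation.}
Let $g_l,g_l'$ be independent $\CN(0,I_m)$ vectors, and put
\[
X_t=tX^{(1)}+(1-t)X^{(0)},\qquad X^{(1)}=\sum_{l\le p}g_lg_l^*,\qquad X^{(0)}=\frac p{N^2}\sum_{l\le N^2}g'_lg'^*_l.
\]
Then $X_1$ has the law of the data, and $\E X_t=pI$. Since $q/p$ is small, standard Gaussian bounds show that each of the events
\begin{equation}\label{eq:crude}
X^{(0)}=pI+O^*(1/N),\qquad\|X^{(0)}\|_F\le(mp)^2,\qquad\|X^{(1)}\|_F\le(mp)^2
\end{equation}
has probability at least $1-e^{-q}$.

\begin{proposition}\label{prop:key}
Let $(R,W,L)$ be $\beta$-admissible, let $X=X_t$, and suppose that $\PP(X\notin\G_1)\le(mp)^{-8}$. There is a random vector $\theta\in\HH$ with $\sqrt\kappa\|\theta\|_\infty\le\delta$ that equals $\theta(X)$ when $X\in\G_1$. Put
\[
\tR=p^{-1}R^{1/2}(\E\tX)R^{1/2},\qquad\MS=\tX-X-\D_\theta(pI).
\]
Then the following hold.
\begin{enumerate}
\item[(a)] $\|\theta_i-\theta_j-\E(\theta_i-\theta_j)\|_{L^h}\le C\sqrt{h\rho_{ij}/p}$ for all $h\ge2$.
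\item[(b)] $\|\E\tX-pI\|\le C\delta p$, and $\|\D_v(\E\tX-pI)\|_F\le C\delta\sqrt p\,\|v\|_L$ for all real $v$.
\item[(c)] $\Var\Tr(B\tX)\le Cp\|B\|_F^2$ and $\Var\Tr(B\MS)\le C\delta^2p\|B\|_F^2$ for every matrix $B$.
\item[(d)] $\PP(X\in\G_1\setminus\G_{1/2})\le3e^{-q}$, provided that
\begin{equation}\label{eq:center}
\sqrt\kappa\|\E\theta\|_\infty\le\delta/8\qquad\text{and}\qquad\rho\sum_{i,j}|\mathrm{Im}(W_{ij}\tR_{ji})|\le\delta.
\end{equation}
\item[(e)] If $R$ and $W$ are real, then $\E\theta=0$, and $\E\tX$ and $\E\MS$ are real. In particular \eqref{eq:center} holds.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:ml} and~\ref{thm:gain}}\label{s:real}

In both cases take $L=W\circ R-\diag(WR)$, where $\diag(WR)$ is the diagonal part of $WR$. Then $M(pI)=pL$ and $\langle Y_v,Y_v'\rangle=-2v^TLv$.

For Theorem~\ref{thm:ml} we have $W_0=I$ and $Y_v=-Y'_v$. Thus $2v^TLv=\|Y'_v\|_F^2$, which vanishes only for constant $v$. The triple is $1$-admissible.

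For Theorem~\ref{thm:gain}, rescale to $W=-K/\sigma^4$. Then $L$ is the Laplacian with conductances $|d_i||d_j|K_{ij}^2/\sigma^4$, and $\sigma^2I\preceq R\preceq(1+\mu^2)\sigma^2I$. So $\kappa\le1+\mu^2$, the triple is admissible with $\beta$ depending only on $\mu$, and $\rho_{ij}$ is comparable to $\sigma^4r_{ij}$.

We claim that, for $t=k/N$ with $0\le k\le N$,
\begin{equation}\label{eq:induct}
\PP(X_t\notin\G_1)\le5(k+1)e^{-q}.
\end{equation}
The matrix $pI$ lies in $\G_{1/2}$, with $\theta=0$. So the case $k=0$ follows from \eqref{eq:crude} and Lemma~\ref{lem:cert}(b).

Assume \eqref{eq:induct} for some $k<N$, and consider the event
\begin{equation}\label{eq:A}
\mathcal A=\big\{X_t\in\G_{1/2},\ \ \|X^{(0)}\|_F\le(mp)^2,\ \ \|X^{(1)}\|_F\le(mp)^2\big\}.
\end{equation}
By Proposition~\ref{prop:key}(d,e), $\PP(\mathcal A^c)\le5(k+2)e^{-q}$. On $\mathcal A$ we have $X_{t+1/N}=X_t+O^*(1/N)$, so $X_{t+1/N}\in\G_1$ by Lemma~\ref{lem:cert}(b). This proves \eqref{eq:induct}.

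Now take $t=1$. On $\{X_1\in\G_1\}$ the relaxation is tight and $e_{ij}=\theta_i-\theta_j$. Proposition~\ref{prop:key}(a,e) with $h=2$ gives the mean square bound in \eqref{eq:err1}. With $h=q$, Markov's inequality and a union bound give the uniform bounds of both theorems. The estimate for the magnitudes is Bernstein's inequality for the exponential variables $|y_{l,i}|^2$, whose mean is $|d_i|^2K_{ii}+\sigma^2$.

It remains to prove the sharp constant in Theorem~\ref{thm:ml}. By stationarity and \eqref{eq:M}, on $\G_1$,
\[
0=\Tr(Y_u\tX)=\Tr(Y_uX)+2\mi p\,u^TL\theta+\Tr(Y_u\MS).
\]
Taking $u=L^\dagger(e_i-e_j)/(2p)$ gives
\[
\theta_i-\theta_j=\mi\Tr(Y_uX)+\mi\Tr(Y_u\MS).
\]
Both terms have mean zero, because $Y_u$ is antisymmetric while $\E X$ and $\E\MS$ are real symmetric. The first term has variance $p\|Y_u\|_F^2=\rho_{ij}/(2p)$. By Proposition~\ref{prop:key}(c), the variance of the second is at most $C\delta^2$ times this. Since $\delta\le C\Delta$, the bound follows. \qed

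\subsection{Proof of Theorem~\ref{thm:complex}}

Take $L=L_A/\sigma^4$ and $W=-V/\sigma^4$. Then $\kappa\le2$, $\rho_{ij}=\sigma^4r_{ij}$ and $\sigma^4\le\rho\le p$. Since $\sigma^2I\preceq R\preceq2\sigma^2I$, the triple is $6$-admissible whenever
\begin{equation}\label{eq:T}
\|V-R\|\le\sigma^2\qquad\text{and}\qquad\|[v,V-R]\|_F\le\tfrac1{16}\|[v,K]\|_F\quad\text{for all real }v.
\end{equation}
The matrices simulated in round $k$ have the law of $p^{-1}R^{1/2}X_tR^{1/2}$. Put $\tS=p^{-1}R^{1/2}\tX R^{1/2}$, so that $\tR=\E\tS$, and let $\nu=N^{-1/2}$.

We show that, with high probability, the matrix $V$ obtained after $k$ rounds has the following property for $t=k/N$:
\begin{equation}\label{eq:inv}
\text{\eqref{eq:T} and \eqref{eq:induct} hold,}\qquad\|\tR-V\|_F\le\nu,\qquad\|\E\theta\|\le\sqrt\nu.
\end{equation}
Expectations here refer to a fresh copy of $X_t$, with $V$ fixed. By Cauchy--Schwarz, restricting them to an event of probability at least $1-N^{-4}$ changes them by $O^*(\nu^2)$. We use this repeatedly.

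For $k=0$ we have $V=R$, and $pI\in\G_{1/2}$ with $\theta=0$. So \eqref{eq:inv} follows from \eqref{eq:crude} and Lemma~\ref{lem:cert}(b). Now assume \eqref{eq:inv} for some $k<N$, and let $V'$ be the result of the next round.

\paragraph{The simulation.}
The numbers $\tR_{ij}\tR_{ji}$ are real, so $\mathrm{Im}(V_{ij}\tR_{ji})=O^*(\nu)$. Hence \eqref{eq:center} holds, and the event $\mathcal A$ in \eqref{eq:A} satisfies
\[
\PP(\mathcal A^c)\le5(k+2)e^{-q}\le N^{-4}(mp)^{-\gamma}.
\]
Apply a union bound over the $N^2$ copies, and Hoeffding's inequality to each entry. Outside an event of probability $2N^{-2}(mp)^{-\gamma}$, every copy lies in $\mathcal A$ and
\[
F=\tR+O^*(\nu^2),\qquad\eta=\E\theta+O^*(\nu^2).
\]
Fix such an outcome. Then $B:=F-V$ satisfies $\|B\|_F\le2\nu$, and $V'=\tR+O^*(\sqrt\nu)$.

\paragraph{Admissibility and tightness.}
Proposition~\ref{prop:key}(b) gives
\begin{equation}\label{eq:local}
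\|\tR-R\|\le C\delta\sigma^2,\qquad\|[v,\tR-R]\|_F\le C\delta\|[v,K]\|_F.
\end{equation}
Also $\|v\|_\infty\le\sqrt r\,\|[v,K]\|_F$ for $v\in\HH$. So $V'$ satisfies \eqref{eq:T}. On $\mathcal A$, Lemma~\ref{lem:cert}(b) applies to $X_{t+1/N}$ with both $F$ and $V'$ in place of $V$. This gives \eqref{eq:induct} for $k+1$.

\paragraph{Contraction.}
On $\mathcal A$, let $\dot\theta=\sum_j\dot\theta^j\chi_j$ be the derivative of $\theta$ when $V$ moves in the direction $B$. For a matrix $B'$ put $\zeta_j(B')=\Tr(B'[\chi_j,\tS])$. Differentiating the stationarity equations, and using $2\,\mathrm{Re}\,\mathbf M(\tX)\succeq I$, gives
\[
\|\dot\theta\|_L^2\le p^2\sigma^{-8}\sum_j|\zeta_j(B)|^2.
\]
We have $\sum_j\|[B',\chi_j]\|_F^2\le4\tau\|B'\|_F^2$. Hence Proposition~\ref{prop:key}(c) and \eqref{eq:local} yield
\[
\sum_j\Var\zeta_j(B')\le\frac{C\sigma^4\tau}p\|B'\|_F^2,\qquad
\sum_j|\E\zeta_j(B')|^2\le\frac{C\sigma^4}p\|B'\|_F^2.
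\]
For the particular matrix $B=\tR-V+O^*(\nu^2)$ the means almost vanish. Indeed, $\Tr(\tR[\chi_j,\tR])=0$, while $\Tr(V[\chi_j,\tR])=O^*(\nu^2)$ because $\Tr(V[\chi_j,\tS])=0$ on $\mathcal A$. Therefore
\[
\big(\E\|\dot\theta\|_L^21_{\mathcal A}\big)^{1/2}\le C\sigma^{-2}\sqrt{p\tau}\,\nu+O^*(\nu^2).
\]
Now $\Tr(B'[\dot\theta,\tS])=\sum_j\dot\theta^j\zeta_j(B')$. Cauchy--Schwarz and a supremum over $\|B'\|_F=1$ give
\begin{equation}\label{eq:contr}
\big\|\E\,[\dot\theta,\tS]1_{\mathcal A}\big\|_F\le C\sqrt\tau\,\nu+O^*(\nu^2)\le\nu/2.
\end{equation}

Replace $(V,X_t)$ by $(F,X_{t+1/N})$, and use Taylor's formula on $\mathcal A$. The mean of $\tS$ becomes
\[
\tR+\mi\,\E[\dot\theta,\tS]1_{\mathcal A}+O^*(\nu^2),
\]
which by \eqref{eq:contr} is within $\nu/2+O^*(\nu^2)$ of $F$. The mean of $\theta$ becomes $\eta+O^*(\nu)$.

Finally, passing from $F$ to $V'$ replaces $\theta$ by $\theta-\eta$. It conjugates $\tS$ and $F$ by the same diagonal unitary matrix. So the new value of $\|\tR-V'\|_F$ is at most $\nu$, and the new value of $\E\theta$ is $O^*(\nu)$. This proves \eqref{eq:inv} for $k+1$.

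\paragraph{Conclusion.}
Property \eqref{eq:inv} holds for $k=N$ with probability at least $1-2N^{-1}(mp)^{-\gamma}$. The data are independent of the simulations and have the law of $X_1$. Moreover $|\E(\theta_i-\theta_j)|\le2\sqrt\nu\le\sqrt{\rho_{ij}/p}$. So Proposition~\ref{prop:key}(a) gives \eqref{eq:err1}, exactly as in Section~\ref{s:real}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Choose a real $v$ with $v_i-v_j=1$ and $v^TL_Av=1/r_{ij}$. Consider the gains $d=e^{\mi xv}$ for $|x|\le\pi/2$. The Fisher information for $x$ is constant and equals
\[
\mathcal I=p\|Y'_v\|_F^2\le p\sigma^{-4}\|[v,K]\|_F^2=\frac{2p}{\sigma^4r_{ij}}.
\]
For real $K$, use $L$ from \eqref{eq:rho} in place of $L_A$. Then $\mathcal I=2p/\rho_{ij}$.

Composing an estimator with $x\mapsto\arcsin(\sin x)$ maps it into $[-\pi/2,\pi/2]$ and does not increase its error. The van Trees inequality~\cite{GL95} bounds the Bayes risk from below by $1/(\mathcal I+\mathcal I_0)$, where $\mathcal I_0$ is the Fisher information of the prior. The prior $\frac2\pi\cos^2x$ has $\mathcal I_0=4$. \qed

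\subsection{Proof of Proposition~\ref{prop:key}}\label{s:key}

The difficulty is that $\tX$ depends on the data through $\theta$. We show that $\tX$ nevertheless fluctuates no more than a decoupled Gaussian chaos. We then locate its mean by Gaussian integration by parts.

Write $X=\Xi\Xi^*$, where $\Xi$ has independent columns $\xi_l\sim\CN(0,c_lI)$ with $0<c_l\le1$ and $\sum_lc_l=p$. The columns form one or two \emph{groups}, and $c_l$ is constant in each group. Put $\tXi=T_s\Xi$.

\subsubsection{A Lipschitz extension}

Let $\Xi_1,\Xi_2$ give points $X_1,X_2$ of $\G_1$, with solutions $s_1,s_2$. Put $\omega=\theta(X_2)-\theta(X_1)$, $u=e^{\mi\omega}$ and $E=T_{s_2}^*W_0T_{s_2}-T_{s_1}^*W_0T_{s_1}$. Adding \eqref{eq:growth} for the two data sets gives
\[
\|u\|_L^2\le\Tr\big(E(X_1-X_2)\big)\le\|\Xi_1-\Xi_2\|_F\,\big(\|E\Xi_1\|_F+\|E\Xi_2\|_F\big).
\]
We have $E\Xi_1=-T_{s_2}^*Y_u\tXi_1$ and $E\Xi_2=T_{s_1}^*Y_{\bar u}\tXi_2$, and $\|T_{s_i}-I\|\le\delta$. The bound on $\Lambda$ in \eqref{eq:good} thus yields $\|u\|_L\le C\|\Xi_1-\Xi_2\|_F$.

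By \eqref{eq:leib}, $\|Y_{\omega^k}\|_F\le k(2\delta)^{k-1}\|Y_\omega\|_F$. Summing the exponential series gives $\|Y_u-\mi Y_\omega\|_F\le\frac12\|Y_\omega\|_F$. With \eqref{eq:equiv}, we conclude that $\|\omega\|_L\le C\|\Xi_1-\Xi_2\|_F$.

By Kirszbraun's theorem, a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same constant. Extend $\theta$ in this way, and modify the extension as follows.
\begin{itemize}
\item Project it onto the convex set $\{\theta\in\HH:\sqrt\kappa\|\theta\|_\infty\le\delta\}$.
\item Average it over permutations of the columns and over $\Xi\mapsto-\Xi$.
\item If $R$ and $W$ are real, replace it by $\frac12(\theta(\Xi)-\theta(\bar\Xi))$.
\end{itemize}
These operations preserve the Lipschitz constant. They also preserve the values on $\G_1$, because the defining conditions have the same symmetries. In the real case, $\Xi\mapsto\bar\Xi$ negates $\theta$ and conjugates $\tX$ and $\MS$. This proves (e).

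\subsubsection{Comparison with Gaussian vectors}

Let $\Xi',\Xi''$ be independent copies of $\Xi$. Let $\Gamma=\sum_k\Gamma^k\chi_k$ have independent standard real Gaussian coefficients, independent of everything else. We write $\partial F[\Xi']$ for the derivative of a function $F$ at $\Xi$ in the direction $\Xi'$.

Put $\vartheta=\partial\theta[\Xi']$. Given $\Xi$, this Gaussian vector is dominated by $C\Gamma$ in the sense of Lemma~\ref{lem:gauss}. That lemma now gives (a), and also
\begin{equation}\label{eq:Gamma}
\big\|\,\|T_\Gamma\|\,\big\|_{L^q}+\sqrt\kappa\,\big\|\,\|\theta-\E\theta\|_\infty\big\|_{L^q}\le C\sqrt{\tau q}.
\end{equation}
We fix $C_1$ so that the right side is at most $\delta/10$.

Below, $h\in[2,q]$, and $\psi$ denotes an arbitrary seminorm on the relevant real vector space.

\paragraph{Linear functions of the data.}
We claim that
\begin{equation}\label{eq:lin}
\|\psi(\tXi-\Xi)\|_{L^h}\le C\delta\,\|\psi(\Xi)\|_{L^h}.
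\end{equation}
Let $K_1$ be the best constant in $\|\psi(\tXi)\|_{L^h}\le K_1\|\psi(\Xi)\|_{L^h}$, taken over \emph{all} seminorms. It is finite, since $\Xi$ is nondegenerate and the dimension is finite.

The matrix $\tXi-\Xi$ is odd in $\Xi$, so it has mean zero. Its derivative is $(T_s-I)\Xi'+\mi T_\vartheta\tXi$. Given $\Xi$, the first term is dominated by $\delta\Xi'$. In the second term, replace $\vartheta$ by $C\Gamma$, condition on $\Gamma$, and apply the definition of $K_1$ to the seminorm $\psi(\mi T_\Gamma\,\cdot)$. Since $\mi T_\Gamma\Xi$ is dominated by $\|T_\Gamma\|\,\Xi$, Lemma~\ref{lem:gauss} and \eqref{eq:Gamma} give
\[
\|\psi(\tXi-\Xi)\|_{L^h}\le C\delta(1+K_1)\|\psi(\Xi)\|_{L^h}.
\]
Hence $K_1\le1+C\delta(1+K_1)$. For small $\delta$ this forces $K_1\le2$, and \eqref{eq:lin} follows.

Taking $h=2$ and $\psi(\Xi)=\|x^*\Xi\|$, for unit vectors $x$, proves the first bound in (b).

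\paragraph{Quadratic functions of the data.}
For a real diagonal matrix $J\neq0$, put
\[
X_J=\Xi J\Xi^*,\qquad\tX_J=\tXi J\tXi^*,\qquad\mathfrak c_J(\psi)=\|\psi(\Xi'J\Xi''^*)\|_{L^h}.
\]
Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:basic}
\|\psi(X_J-\E X_J)\|_{L^h}\le C\,\mathfrak c_J(\psi),\qquad\mathfrak c_J(\psi\circ\D_v)\le2\|T_v\|\,\mathfrak c_J(\psi).
\end{equation}
Furthermore,
\begin{equation}\label{eq:dX}
\partial(\tX_J-X_J)[\Xi']=Z+Z^*+\D_\vartheta\tX_J,\qquad Z=(T_s-I)\Xi'J\tXi^*+\Xi'J(\tXi-\Xi)^*.
\end{equation}
Use domination given $\Xi$, and then \eqref{eq:lin} given $\Xi'$. This shows
\begin{equation}\label{eq:Z}
\|\psi(Z+Z^*)\|_{L^h}\le C\delta\,\mathfrak c_J(\psi).
\end{equation}

Suppose now that $J$ is supported on one group and has trace zero. By exchangeability, $\E\tX_J=\E X_J=0$. Let $K_2$ be the best constant in $\|\psi(\tX_J)\|_{L^h}\le K_2\mathfrak c_J(\psi)$. It is finite because $\Xi'J\Xi''^*$ has a nondegenerate covariance.

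Treat the last term of \eqref{eq:dX} as before, now with the seminorm $\psi\circ\D_\Gamma$. We get
\[
\|\psi(\tX_J-X_J)\|_{L^h}\le C\delta(1+K_2)\mathfrak c_J(\psi),
\]
and so $K_2\le C+C\delta(1+K_2)$. Therefore
\begin{equation}\label{eq:bal}
\|\psi(\tX_J)\|_{L^h}\le C\,\mathfrak c_J(\psi),\qquad\|\psi(\tX_J-X_J)\|_{L^h}\le C\delta\,\mathfrak c_J(\psi).
\end{equation}

\subsubsection{The mean of the calibrated data}

We prove the second bound in (b). We may assume $v\in\HH$. The idea is to rotate the columns of a group by $v$, some in one direction and some in the other. This hardly moves the estimate $\theta$.

Fix a group with $w$ columns of variance $c_*$, so that $c_*^2w\le c_*w\le p$. Choose $J$ supported on this group, with $\Tr J=0$, $\Tr J^2=w$ and $\|J\|\le2$. For $h=2$ we have $\mathfrak c_J(|\Tr(B\,\cdot)|)=c_*\sqrt w\|B\|_F$. So \eqref{eq:bal} and \eqref{eq:rc} give
\begin{equation}\label{eq:sumk}
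\sum_k\E|\Tr(B\,\D_{\chi_k}\tX_J)|^2\le Cp\sum_k\|BT_k-T_k^*B\|_F^2\le Cp\tau\|B\|_F^2.
\end{equation}

Consider the divergence-free vector field $\mathcal V=\mi T_v\Xi J$, and put $\theta'=\partial\theta[\mathcal V]$. We claim that
\begin{equation}\label{eq:thetaprime}
\E\|\theta'\|_L^2\le C\|v\|_L^2.
\end{equation}
Almost everywhere on $\G_1$ we may differentiate the stationarity equations along $\mathcal V$. This gives $\Tr(Y_u\D_v\tX_J)+\Tr(Y_u\D_{\theta'}\tX)=0$ for all $u$. Take $u=\theta'$ and use \eqref{eq:M} together with $M(\tX)\succeq pL/2$. We obtain
\[
\|\theta'\|_L^2\le|\Tr(Y_v\D_{\theta'}\tX_J)|,\qquad\text{hence}\qquad
\|\theta'\|_L^2\le\sum_k|\Tr(Y_v\D_{\chi_k}\tX_J)|^2.
\]
By \eqref{eq:sumk} and \eqref{eq:equiv}, the contribution of $\G_1$ to \eqref{eq:thetaprime} is at most $C\tau\|v\|_L^2$.

Off $\G_1$, the Lipschitz bound gives $\|\theta'\|_L\le C\|v\|_L\|\Xi\|_F$. This contributes at most $Cmp\,\PP(X\notin\G_1)^{1/2}\|v\|_L^2$, which proves \eqref{eq:thetaprime}.

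Gaussian integration by parts reads $\E\,\partial f[\mathcal V]=\E fU$, where
\[
U=\mi\sum_lJ_{ll}\,c_*^{-1}\,\xi_l^*Y'_v\xi_l,\qquad\E U^2=w\|Y'_v\|_F^2\le\frac{Cw}p\|v\|_L^2.
\]
Here we used $\Tr Y_v'=0$. Apply the formula to $f=\Tr(B(\tX_J-X_J))$ with $\|B\|_F=1$:
\[
\Tr\big(B\,\D_v\,\E(\tX_{J^2}-X_{J^2})\big)=\E fU-\E\Tr(B\,\D_{\theta'}\tX_J).
\]
By \eqref{eq:bal}, $|\E fU|\le C\delta c_*w\|v\|_L/\sqrt p\le C\delta\sqrt p\|v\|_L$. By Cauchy--Schwarz, \eqref{eq:sumk} and \eqref{eq:thetaprime}, the last term is at most $C\sqrt{p\tau}\|v\|_L$ in absolute value.

Finally, by exchangeability, $\E(\tX_{J^2}-X_{J^2})$ is the contribution of this group to $\E\tX-pI$. Summing over the groups and taking the supremum over $B$ proves (b).

\subsubsection{Fluctuations of the calibrated data}

Let $G$ be an $m\times m$ matrix with independent $\CN(0,1)$ entries, and put
\[
\mathfrak b(\psi)=\mathfrak c_I(\psi)+\sqrt p\,\|\psi(G)\|_{L^h}.
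\]
Again $\mathfrak b(\psi\circ\D_v)\le2\|T_v\|\,\mathfrak b(\psi)$. Let $K_3<\infty$ be the best constant in $\|\psi(\tX-\E\tX)\|_{L^h}\le K_3\mathfrak b(\psi)$. By \eqref{eq:dX} with $J=I$,
\[
\partial\MS[\Xi']=Z+Z^*+\D_\vartheta(\tX-\E\tX)+\D_\vartheta(\E\tX-pI).
\]
We bound the $L^h$ norm of $\psi$ on each part.
\begin{itemize}
\item The part $Z+Z^*$ is bounded by \eqref{eq:Z}.
\item The next term contributes at most $C\delta K_3\mathfrak b(\psi)$, by the argument used for $K_2$.
\item By (b), the last term is dominated by $C\delta\sqrt p\,G$, given $\Xi$.
\end{itemize}
Hence $\|\psi(\MS-\E\MS)\|_{L^h}\le C\delta(1+K_3)\mathfrak b(\psi)$.

Now $\tX=X+\D_\theta(pI)+\MS$. The term $X$ is controlled by \eqref{eq:basic}. The derivative $\D_\vartheta(pI)=\mi pY'_\vartheta$ of the second term is dominated by $C\sqrt p\,G$, by \eqref{eq:adm}. So $K_3\le C+C\delta(1+K_3)$, and therefore
\begin{equation}\label{eq:fluct}
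\|\psi(\tX-\E\tX)\|_{L^h}\le C\,\mathfrak b(\psi),\qquad\|\psi(\MS-\E\MS)\|_{L^h}\le C\delta\,\mathfrak b(\psi).
\end{equation}
Taking $h=2$ and $\psi=|\Tr(B\,\cdot)|$ proves (c).

\subsubsection{Proof of part (d)}

Take $h=q$. We show that each of the three entries in \eqref{eq:good} is less than $\frac12$ on $\G_1$, outside an event of probability $e^{-q}$. For the first entry, this follows from \eqref{eq:Gamma}, \eqref{eq:center} and Markov's inequality.

\paragraph{The third entry.}
Apply Lemma~\ref{lem:chaos} to $B_{jk}=Y_j^*Y_k$. By \eqref{eq:equiv}, \eqref{eq:rc} and Lemma~\ref{lem:block}, its parameters satisfy
\begin{equation}\label{eq:alpha}
\alpha_1\le C\sqrt{\tau/p},\qquad\alpha_2\le C\tau.
\end{equation}
Since $q\le p$, these bounds give $\mathfrak b(\psi)\le C\delta$ for the corresponding seminorm $\psi$. We have $\Lambda(X)^2\le2\beta+\psi(X-pI)$. So \eqref{eq:basic} yields $\|\Lambda(X)\|_{L^q}^2\le2\beta+C\delta$.

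The map $\Xi\mapsto\Lambda(\Xi\Xi^*)$ is a seminorm. Thus \eqref{eq:lin} gives $\|\Lambda(\tX)\|_{L^q}\le2\sqrt\beta$, and $\PP(\Lambda(\tX)\ge8\sqrt\beta)\le4^{-q}$.

\paragraph{The second entry: fluctuations.}
Let $\Pi$ be the orthogonal projection onto the complement of $\{Y_f:f\in\CC^m\}$, for the Frobenius inner product. Put
\[
B_{jk}=\Pi(Y_jT_k),\qquad\mathbf B(X)=[\Tr(B_{jk}X)]_{j,k}.
\]
By stationarity and \eqref{eq:M}, $\mathbf M(\tX)=\mathbf B(\tX)$ on $\G_1$. We verify \eqref{eq:alpha} for these matrices $B_{jk}$.

By \eqref{eq:leib}, $\Pi(Y_uT_v)=-\Pi(T'_uY_v)$. Using one representation for each of the two sums in $\alpha_1$, we get
\[
\sum_k\|\Pi(Y_uT_k)\|_F^2\le\tau\|Y_u\|_F^2,\qquad\sum_j\|\Pi(Y_jT_v)\|_F^2\le\tau\|Y_v\|_F^2.
\]
With \eqref{eq:equiv}, this bounds $\alpha_1$.

For $\alpha_2$, Lemma~\ref{lem:block} handles the matrices $Y_jT_k$. It remains to handle the part removed by $\Pi$. Choose $f_a\in\HH$ such that the matrices $E_a=Y_{f_a}$ form an orthonormal basis of $\{Y_f\}$. By \eqref{eq:equiv}, $\sum_af_a(i)^2\le C\rho$, so $\|(E_a)\|_\rc\le C\sqrt{p\tau}$.

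The removed block matrix is $\sum_aP_a\otimes E_a$, where $P_a=[\langle E_a,Y_jT_k\rangle]_{j,k}$. By Bessel's inequality,
\[
\Big\|\sum_aP_aP_a^*\Big\|\le\sup_{\|u\|_L\le1}\sum_k\|Y_uT_k\|_F^2\le\frac{C\tau}p.
\]
Hence $\|\sum_aP_a\otimes E_a\|\le C\sqrt{\tau/p}\,\sqrt{p\tau}=C\tau$. The same holds with $E_a^T$ in place of $E_a$. This proves \eqref{eq:alpha}.

Lemma~\ref{lem:chaos} and \eqref{eq:fluct} now show that $\|\mathbf B(\tX-\E\tX)\|$ has $L^q$ norm at most $C\delta$. It is therefore less than $\frac18$ outside an event of probability $e^{-q}$.

\paragraph{The second entry: the mean.}
The matrices $\mathbf B(\tX)$ and $\mathbf M(\tX)$ differ only off $\G_1$. So
\[
\|\mathbf B(\E\tX)-\mathbf M(\E\tX)\|\le Cm^2p\,\PP(X\notin\G_1)^{1/2}\le\delta.
\]
We have $H(\E\tX)=pW\circ\tR^T$. By \eqref{eq:center} and $\|v\|_\infty^2\le\rho\|v\|_L^2/p$ for $v\in\HH$, the imaginary part of $\mathbf M(\E\tX)$ has norm at most $2\delta$.

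The real part is symmetric. By \eqref{eq:M}, its quadratic form is
\[
\frac1{2\mi}\Tr(Y_v\D_v\E\tX)=-\frac p2\langle Y_v,Y'_v\rangle+\frac1{2\mi}\Tr\big(Y_v\D_v(\E\tX-pI)\big).
\]
By \eqref{eq:adm}, \eqref{eq:equiv} and (b), this differs from $\|v\|_L^2$ by at most $(\frac1{16}+C\delta)\|v\|_L^2$. Hence $\|\mathbf B(\E\tX)-I\|\le\frac18$. Together with the fluctuation bound, $\|\mathbf M(\tX)-I\|<\frac14$ on $\G_1$, outside an event of probability $e^{-q}$. This completes the proof. \qed

\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\section*{Appendix}

A centered Gaussian vector is \emph{dominated} by another if its real covariance matrix is smaller in the semidefinite order.

\begin{lemma}\label{lem:gauss}
Let $\psi$ be a seminorm and $h\ge1$.
\begin{enumerate}
\item[(i)] If $\Xi_1$ is dominated by $\Xi_2$, then $\|\psi(\Xi_1)\|_{L^h}\le\|\psi(\Xi_2)\|_{L^h}$.
\item[(ii)] Let $\Xi,\Xi'$ be independent copies of a nondegenerate centered Gaussian vector. Let $F$ be locally Lipschitz, with a derivative of polynomial growth. Then
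\[
\|\psi(F(\Xi)-\E F(\Xi))\|_{L^h}\le\tfrac\pi2\,\|\psi(\partial F[\Xi'])\|_{L^h}.
\]
\end{enumerate}
\end{lemma}

Part (i) is Jensen's inequality, since $\Xi_2$ has the law of $\Xi_1$ plus an independent centered vector. Part (ii) is the Maurey--Pisier inequality~\cite[Theorem 2.2]{Pis86}.

\begin{lemma}\label{lem:block}
The block matrices $[F_jF'_k]_{j,k}$ and $[(F_jF'_k)^T]_{j,k}$ have norm at most $\|(F_j)\|_\rc\|(F'_k)\|_\rc$.
\end{lemma}

\begin{proof}
The first matrix is a block column times a block row. The second is the composition of $(x_k)_k\mapsto(F_j^Tx_k)_{j,k}$ with $(y_{jk})_{j,k}\mapsto(\sum_kF_k'^Ty_{jk})_j$. Transposition preserves $\|\cdot\|_\rc$.
\end{proof}

The last lemma uses the creation and annihilation argument familiar from operator Khintchine inequalities~\cite{Buc01}.

\begin{lemma}\label{lem:chaos}
Let $B_{jk}\in\CC^{m\times m}$ for $j,k<m$, and let $\psi(X)=\|[\Tr(B_{jk}X)]_{j,k}\|$. Put
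\[
\alpha_1^2=\sup_{\|x\|=1}\max\Big\{\sum_k\Big\|\sum_jx_jB_{jk}\Big\|_F^2,\ \sum_j\Big\|\sum_kx_kB_{jk}\Big\|_F^2\Big\},
\]
\[
\alpha_2=\max\big\{\|[B_{jk}]_{j,k}\|,\ \|[B_{jk}^T]_{j,k}\|\big\},\qquad\alpha=\max\{\alpha_1,\alpha_2\}.
\]
For $h=q\ge\log(2m)$, there holds $\mathfrak b(\psi)\le C(\alpha_1\sqrt{pq}+\alpha q)$.
\end{lemma}

\begin{proof}
The matrix $[\Tr(B_{jk}G)]$ is a Gaussian series with variance parameter at most $\alpha_1^2$. Its norm is thus at most $C\alpha_1\sqrt q$ in $L^q$~\cite[Theorem 4.1]{Tro12}.

For $\mathfrak c_I$, split the columns of $\Xi'$ and $\Xi''$ into real and imaginary parts. It suffices to bound $\sum_lc_lS_l$, where the $S_l$ are independent copies of the Hermitian dilation $S$ of $[g^TB_{jk}g']_{j,k}$. Here $g,g'$ are independent standard real Gaussian vectors.

On Gaussian $L^2$, multiplication by $g_a$ equals $\partial_a+\partial_a^*$. The Hermite expansion shows that, for polynomials of degree at most $k$,
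\[
\sum_a\|\partial_af\|^2\le k\|f\|^2,\qquad\Big\|\sum_a\partial_a^*f_a\Big\|^2\le(k+1)\sum_a\|f_a\|^2.
\]
Expanding both $g$ and $g'$ in this way writes multiplication by $S$ as a sum of four operators. Each factors through one of the four reshapings of $(B_{jk})$ whose norms define $\alpha_1$ and $\alpha_2$. So on vector-valued polynomials of degree at most $k$ in each of $g$ and $g'$, multiplication by $S$ has norm at most $4(k+1)\alpha$. On constant vectors it has norm at most $\alpha_1$. Consequently
\[
\|\E S^{2k}\|\le\alpha_1^2(4\alpha)^{2k-2}(k!)^2\le\tfrac12(2k)!\,(4\alpha)^{2k-2}\alpha_1^2,
\]
and the odd moments vanish by symmetry.

These are the hypotheses of the subexponential matrix Bernstein inequality~\cite[Theorem 6.2]{Tro12}. Since $c_l\le1$ and $\sum c_l^2\le p$, it gives
\[
\PP\Big(\Big\|\sum_lc_lS_l\Big\|\ge x\Big)\le2m\exp\Big(-\frac{x^2}{2p\alpha_1^2+8\alpha x}\Big).
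\]
Integrating this tail bound finishes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BN07} L. Balzano and R. Nowak. Blind calibration of sensor networks. \emph{Proc. IPSN}, 2007.
\bibitem{BBS17} A. S. Bandeira, N. Boumal and A. Singer. Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. \emph{Math. Program.} 163, 2017.
\bibitem{BPGD14} C. Bilen, G. Puy, R. Gribonval and L. Daudet. Convex optimization approaches for blind sensor calibration using sparsity. \emph{IEEE Trans. Signal Process.} 62, 2014.
\bibitem{BSAB14} N. Boumal, A. Singer, P.-A. Absil and V. D. Blondel. Cram\'er--Rao bounds for synchronization of rotations. \emph{Inf. Inference} 3, 2014.
\bibitem{Buc01} A. Buchholz. Operator Khintchine inequality in non-commutative probability. \emph{Math. Ann.} 319, 2001.
\bibitem{ELT20} Y. C. Eldar, W. Liao and S. Tang. Sensor calibration for off-the-grid spectral estimation. \emph{Appl. Comput. Harmon. Anal.} 48, 2020.
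\bibitem{FKM21} F. Filbir, F. Krahmer and O. Melnyk. On recovery guarantees for angular synchronization. arXiv:2005.02032.
\bibitem{GL95} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 1995.
\bibitem{GMR93} C. Gouri\'eroux, A. Monfort and E. Renault. Indirect inference. \emph{J. Appl. Econometrics} 8, 1993.
\bibitem{HCMC10} S. D. Howard, D. Cochran, W. Moran and F. R. Cohen. Estimation and registration on graphs. Preprint, 2010.
\bibitem{LLB19} Y. Li, K. Lee and Y. Bresler. Blind gain and phase calibration via sparse spectral methods. arXiv:1712.00111.
\bibitem{LS18} S. Ling and T. Strohmer. Self-calibration and bilinear inverse problems via linear least squares. \emph{SIAM J. Imaging Sci.} 11, 2018. arXiv:1611.04196.
\bibitem{LWM13} K.-H. Liu, A. Wiesel and D. C. Munson. Synthetic aperture radar autofocus via semidefinite relaxation. \emph{IEEE Trans. Image Process.} 22, 2013.
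\bibitem{MB24} A. D. McRae and N. Boumal. Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs. arXiv:2307.02941.
\bibitem{PK85} A. Paulraj and T. Kailath. Direction of arrival estimation by eigenstructure methods with unknown sensor gain and phase. \emph{Proc. ICASSP}, 1985.
\bibitem{Pis86} G. Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, Springer, 1986.
\bibitem{Sin11} A. Singer. Angular synchronization by eigenvectors and semidefinite programming. \emph{Appl. Comput. Harmon. Anal.} 30, 2011.
\bibitem{Tro12} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{VBA22} C. Vanwynsberghe, S. Bouley and J. Antoni. Gain and phase calibration of sensor arrays from ambient noise by cross-spectral measurements fitting. arXiv:2210.01490.
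\bibitem{WY20} A. Weiss and A. Yeredor. Asymptotically optimal blind calibration of uniform linear sensor arrays for narrowband Gaussian signals. arXiv:2008.13091.
\bibitem{WV09} S. J. Wijnholds and A.-J. van der Veen. Multisource self-calibration for sensor arrays. arXiv:1003.1892.
\bibitem{ZB18} Y. Zhong and N. Boumal. Near-optimal bounds for phase synchronization. \emph{SIAM J. Optim.} 28, 2018. arXiv:1703.06605.
\end{thebibliography}

\end{document}
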